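\documentclass[preprint]{elsarticle}

\usepackage{amssymb,amsmath,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remarkb}{Remark}
\newtheorem{openq}{Open question}
\newproof{proof}{Proof}

\newcommand\range[1]{\llbracket #1\rrbracket}
\newcommand\Prob{\mathbb{P}}
\newcommand\Ex{\mathbb{E}}
\newcommand\F{\mathbb{F}}
\newcommand\sd{\mathbin{\triangle}}

\begin{document}

\title{The Maximum Gap between Contiguity and Linearity is $\Theta(n\log\log n/\log n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Contiguity and linearity measure how many intervals are needed to describe the neighbourhoods of a graph, using respectively one vertex order and several. Crespelle, Le, Perrot and Phan constructed graphs on $n$ vertices whose contiguity exceeds their linearity by a factor $\Theta(\log\log n)$, and asked how large this factor can be. We prove that its maximum is $\Theta(n\log\log n/\log n)$. More generally, for all $2\leq k\leq n$, we determine up to an absolute constant factor the largest contiguity of a graph with $n$ vertices and linearity at most $k$. We also show that the worst-case linearity of a graph on $n$ vertices is $\Theta(n/\log n)$, which answers another question of the same authors.
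\end{abstract}

\maketitle

\section{Introduction}

A large graph is useful in compressed form only if the neighbours of a vertex can still be listed quickly. Intervals are a simple way to achieve this. Once an order on the vertices is stored, any set of consecutive vertices is described by two pointers, and it can be listed in time proportional to its size.

Two parameters arise from this idea. The \emph{contiguity} $cont(G)$ of a graph $G$~\cite{GGKS95} is the least $k$ such that, in some vertex order, every neighbourhood is made of at most $k$ intervals. The \emph{linearity} $lin(G)$~\cite{CG09} is the least $k$ for which there are $k$ vertex orders such that every neighbourhood is covered exactly by taking one interval in each of them. Repeating a single order shows that $lin(G)\leq cont(G)$. For a graph on $n$ vertices and a value $k$ of the parameter, both encodings consist of $\Theta(kn)$ integers.

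The ratio $cont(G)/lin(G)$ is therefore, up to a constant, the factor of space saved by allowing several orders. How large can this saving be? And how many orders are needed before it becomes large? We answer both questions up to constant factors.

\medskip
\noindent\textbf{Related work.}
Crespelle and Gambette~\cite{CG14} proved that the worst-case contiguity of cographs is $\Theta(\log n)$. Crespelle, Le, Perrot and Phan~\cite{CLPP} proved that their worst-case linearity is $\Theta(\log n/\log\log n)$, and deduced that the ratio $cont/lin$ can be of order $\log\log n$. We know of no larger ratio stated in the literature. The paper~\cite{CLPP} ends with two questions on arbitrary graphs: the worst-case values of the two parameters, and the maximum of their ratio. It observes that the worst-case linearity lies between $\Omega(n/\log n)$ and $O(n)$. Contiguity is always at most $n/4+O(\sqrt{n\log n})$, by a result of Gavoille and Peleg~\cite{GP99}.

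Contiguity is essentially the crossing number of spanning paths studied by Welzl~\cite{Wel88}, and it has recently received much attention from this point of view~\cite{BDSZ,CMY,CM26,DK26}. The results of Chazelle and Welzl~\cite{CW89} and Haussler~\cite{Hau95} imply that, for fixed $k\geq 2$, graphs of linearity $k$ have contiguity $O(n^{1-1/k})$, with a constant depending on $k$. We need the exact dependence on $k$, since the largest ratio occurs when $k$ grows with $n$. In the other direction, it is known that a graph of small contiguity has two vertices with nearly equal neighbourhoods~\cite{AAALZ,CMY}. This is the source of our lower bounds on contiguity. Applied to rook's graphs, it already gives a ratio of order $\sqrt n$.

Linearity is also related to edge coverings. The work of Guo, Patton and Warnke~\cite{GPW} on Prague dimension implies that \emph{almost all} graphs have linearity $O(n/\log n)$. Erd\H{o}s and Pyber~\cite{EP97} partitioned the edges of any graph into bicliques so that each vertex lies in $O(n/\log n)$ of them, and Krapivin, Przybocki, Sanhueza-Matamala and Subercaseaux~\cite{KPSS} found the optimal constant.

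\medskip
\noindent\textbf{Our results.}
We show (Theorem~\ref{th:gap}) that the maximum of $cont(G)/lin(G)$ over graphs on $n$ vertices lies, for large $n$, between $0.074$ and $0.091$ times $n\log\log n/\log n$. The lower bound comes from explicit graphs with linearity $O(\log n/\log\log n)$ and contiguity $\Omega(n)$. We also obtain the whole trade-off between the two parameters (Theorem~\ref{th:trade}): for all $2\leq k\leq n$, the largest contiguity of a graph with $n$ vertices and linearity at most $k$ is
\[
\Theta\left(n\cdot\frac{\ln\big(1+k\,n^{-1/k}\ln k\big)}{\ln k}\right),
\]
with absolute constants. Finally (Theorem~\ref{th:worst}), the worst-case linearity lies between $1/3-o(1)$ and $1/2+o(1)$ times $n/\log_2 n$. Both questions of~\cite{CLPP} are thus settled up to constant factors.

\medskip
\noindent\textbf{Outline of the paper.}
Section~\ref{sec:prel} contains definitions and basic tools. Section~\ref{sec:upper} bounds contiguity in terms of linearity, and Section~\ref{sec:lower} constructs graphs that match these bounds. Section~\ref{sec:arb} deals with the linearity of arbitrary graphs. The three theorems are assembled in Section~\ref{sec:main}.

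\section{Preliminaries}\label{sec:prel}

Graphs are finite, simple and undirected, and $N[x]=N(x)\cup\{x\}$ is the closed neighbourhood of $x$. We write $\range{a,b}$ for the set of integers from $a$ to $b$, $A\sd B$ for the symmetric difference, $\ln$ for the natural logarithm and $\log$ for the logarithm in base $2$. Throughout the paper,
\[
L=\frac{\ln n}{\ln\ln n}
\qquad\text{and}\qquad
\Phi(n,k)=\frac{\ln\big(1+k\,n^{-1/k}\ln k\big)}{\ln k}.
\]

\subsection{Contiguity and linearity}

As in~\cite{CLPP}, we work with closed neighbourhoods. Given a linear order $\sigma$ on $V$ and $S\subseteq V$, a \emph{run} of $S$ is a maximal non-empty interval of $\sigma$ included in $S$. The number of runs is denoted by $runs_\sigma(S)$.

\begin{definition}[Contiguity, linearity]
The \emph{contiguity} of $G=(V,E)$ is $cont(G)=\min_\sigma\max_{x\in V}runs_\sigma(N[x])$. A \emph{$k$-line-model} of $G$ consists of linear orders $\sigma_1,\ldots,\sigma_k$ on $V$ and, for every vertex $x$ and every $i$, an interval $I_i(x)$ of $\sigma_i$, such that $N[x]=I_1(x)\cup\dots\cup I_k(x)$. The \emph{linearity} $lin(G)$ is the least $k$ for which $G$ has a $k$-line-model.
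\end{definition}

It makes no difference whether empty intervals are allowed, as an empty $I_i(x)$ can be replaced by $\{x\}$. A graph of linearity at most $k$ has a $k$-line-model, and $cont(G)\leq\lceil n/2\rceil$ always holds.

\begin{remarkb}\label{rem:pad}
Adding isolated vertices to a graph does not increase its linearity and does not decrease its contiguity.
\end{remarkb}

Indeed, the new vertices can be put at the end of every order of a model, and deleting vertices from an order never creates a run.

The next lemma is a standard double counting, see for instance~\cite{AAALZ,CMY}.

\begin{lemma}\label{lem:sep}
If $G$ has $n\geq 2$ vertices and $|N[x]\sd N[x']|\geq\Delta$ for all distinct vertices $x,x'$, then $cont(G)\geq(1-1/n)\Delta/2$.
\end{lemma}

\begin{proof}
Let $\sigma=v_1,\ldots,v_n$ be an optimal order. Count the pairs $(z,j)$ such that $N[z]$ contains exactly one of $v_j,v_{j+1}$. Each $z$ is in at most $2\,cont(G)$ pairs. Each $j\in\range{1,n-1}$ is in $|N[v_j]\sd N[v_{j+1}]|\geq\Delta$ pairs. Hence $2n\,cont(G)\geq(n-1)\Delta$.\qed
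\end{proof}

\subsection{Window graphs}

All the graphs we construct have the following form.

\begin{definition}[Window graph]
Let $c_1,\ldots,c_k$ be maps from a finite set $V$ to the integers, and let $w\geq 0$. In the \emph{window graph} with coordinates $c_1,\ldots,c_k$ and width $w$, two distinct elements $x,v\in V$ are adjacent iff $|c_i(x)-c_i(v)|\leq w$ for at least one $i$.
\end{definition}

\begin{remarkb}\label{rem:window}
A window graph with $k$ coordinates has linearity at most $k$.
\end{remarkb}

To see this, let $\sigma_i$ sort $V$ by the value of $c_i$, and take $I_i(x)=\{v:|c_i(x)-c_i(v)|\leq w\}$.

\subsection{Probabilistic tools}

Besides the Chernoff bound and the Bonferroni inequalities, we use the following facts.

\emph{McDiarmid's inequality}~\cite{McD89}. If $Z$ is a function of $n$ independent random variables, and changing one of them changes $Z$ by at most $1$, then $\Prob(Z\geq\Ex Z+\tau)\leq e^{-2\tau^2/n}$ for all $\tau>0$.

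\emph{Shearer's lemma}~\cite{CGFS86}. Let $H$ denote entropy in bits, and let $X=(X_e)_{e\in E}$ be a finite family of discrete random variables. If every $e\in E$ lies in at least two of the sets $E_1,\ldots,E_n\subseteq E$, then $2H(X)\leq\sum_j H\big((X_e)_{e\in E_j}\big)$.

Finally, a positive integer random variable with mean $\mu$ has entropy at most $\log(e\mu)$, the maximum being attained by the geometric distribution.

\section{Merging the orders of a line-model}\label{sec:upper}

In this section we turn a $k$-line-model of a graph $G$ on $n$ vertices into a single order with few runs. Let $m\geq 1$ be an integer. We cut each order $\sigma_i$ into $m$ intervals of size at most $\lceil n/m\rceil$, called \emph{blocks}, and we write $B_i(v)$ for the block of $\sigma_i$ containing $v$.

\begin{definition}[Border vertex]
A vertex $v$ is a \emph{border vertex} for $x$ if, for some $i$, the block $B_i(v)$ meets $I_i(x)$ without being included in it.
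\end{definition}

\begin{remarkb}\label{rem:border}
There are at most $2k\lceil n/m\rceil$ border vertices for $x$. If $v\in I_i(x)$ is not a border vertex for $x$, then $B_i(v)\subseteq I_i(x)$.
\end{remarkb}

Our first bound is suited to small $k$. It adapts the classical strip method for finding a short path through points of a cube~\cite{Few55}.

\begin{lemma}\label{lem:strip}
If $G$ has $n$ vertices and $lin(G)\leq k$, then $cont(G)\leq 9k\,n^{1-1/k}$.
\end{lemma}

\begin{proof}
Take $m=\lfloor n^{1/k}\rfloor$. Group the vertices $v$ into at most $m^{k-1}$ cells according to $(B_1(v),\ldots,B_{k-1}(v))$. Let $\sigma$ list the cells one after the other, each of them sorted by $\sigma_k$.

Fix a vertex $x$ and a cell $Q$. If one of the $k-1$ blocks defining $Q$ is included in $N[x]$, then so is $Q$. Otherwise, by Remark~\ref{rem:border}, $Q\cap N[x]$ consists of $Q\cap I_k(x)$, which is an interval of $\sigma$, and of border vertices for $x$. Therefore $runs_\sigma(N[x])\leq m^{k-1}+2k\lceil n/m\rceil$. We conclude using $m^{k-1}\leq n^{1-1/k}$ and $\lceil n/m\rceil\leq 2n/m\leq 4n^{1-1/k}$.\qed
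\end{proof}

When $k$ exceeds $L$, it is better to use finer blocks in only $r$ of the $k$ orders. No fixed choice of $r$ orders suits all neighbourhoods, so we let each vertex make its own random choice. For $\delta\in[0,1]$, put
\[
\gamma(\delta)=\frac{\delta}{(1+\sqrt\delta)^2}\leq\delta .
\]

\begin{lemma}\label{lem:partial}
Let $G$ have $n\geq 2$ vertices and linearity at most $k$. For all integers $0\leq r\leq k$ and $m\geq 1$,
\[
cont(G)\leq\gamma\Big(1-\frac rk\Big)\,n+k\,m^r+2k\Big\lceil\frac nm\Big\rceil+\sqrt{n\ln n}.
\]
\end{lemma}

\begin{proof}
Let $\delta=1-r/k$. For $t\in\range{1,k}$, let $R_t\subseteq\range{1,k}$ consist of the $r$ indices $t+1,\ldots,t+r$, taken modulo $k$. Every index belongs to exactly $r$ of these sets.

\medskip
\noindent\textbf{The random order.}
Each vertex $v$ independently draws a uniform pair $(t(v),u(v))$ in $\range{1,k}\times[0,1]$. Its \emph{label} is made of $t(v)$ and of the blocks $B_i(v)$ for $i\in R_{t(v)}$. There are at most $km^r$ possible labels, which we order once and for all. The vertices with a given label form a \emph{cell}. The order $\sigma$ sorts the vertices by label, and sorts each cell by the value of $u$.

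\medskip
\noindent\textbf{Expected number of runs.}
Fix $x$, and let $S=N[x]$ and $s=|S|$. A run of $S$ starts either at the first vertex of a cell, or at a vertex of $S$ whose predecessor is in the same cell and outside $S$. There are at most $km^r$ runs of the first kind.

Condition on all the values $t(v)$. Each cell is then ordered uniformly at random. A cell with $a$ vertices in $S$ and $b$ vertices outside $S$ contains on average
\[
\psi(a,b)=\frac{ab}{a+b}
\]
starts of the second kind. The function $\psi$, with $\psi(0,0)=0$, is concave and homogeneous of degree $1$ on $[0,\infty)^2$, hence superadditive. Call a cell \emph{full} if it is included in $S$, and let $A$ be the number of vertices of $S$ whose cell is not full. Full cells contribute nothing. Summing over the other cells, the conditional expectation of the number of runs of the second kind is at most $\psi(A,n-s)$.

Now let $v\in S$ be a vertex that is not a border vertex for $x$. By Remark~\ref{rem:border}, $B_i(v)\subseteq S$ for some $i$. With probability $r/k$ we have $i\in R_{t(v)}$, and then the cell of $v$ is included in $B_i(v)$, so it is full. Hence $\Ex A\leq\delta s+2k\lceil n/m\rceil$. As $\psi$ is concave, non-decreasing and $1$-Lipschitz in its first argument,
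\[
\Ex\,runs_\sigma(S)\leq km^r+2k\lceil n/m\rceil+\psi(\delta s,n-s).
\]
The last term is at most $\gamma(\delta)n$. This is clear if $\delta s(n-s)=0$. Otherwise, the Cauchy--Schwarz inequality gives
\[
\frac{n}{\psi(\delta s,n-s)}=\big(s+(n-s)\big)\Big(\frac1{\delta s}+\frac1{n-s}\Big)\geq\Big(\frac1{\sqrt\delta}+1\Big)^2=\frac1{\gamma(\delta)}.
\]

\medskip
\noindent\textbf{Concentration.}
Changing $(t(v),u(v))$ moves $v$ and preserves the relative order of the other vertices. Inserting a vertex into an order increases the number of runs of $S$ by $0$ or $1$, so such a move changes $runs_\sigma(S)$ by at most $1$. By McDiarmid's inequality, $runs_\sigma(S)$ exceeds its mean by $\sqrt{n\ln n}$ with probability at most $n^{-2}$. A union bound over the $n$ vertices $x$ completes the proof.\qed
\end{proof}

\section{Graphs of small linearity and large contiguity}\label{sec:lower}

By Lemma~\ref{lem:sep} and Remark~\ref{rem:window}, it is enough to find window graphs with few coordinates in which any two neighbourhoods are far apart. We take the vertices to be the words of an error-correcting code. The minimum distance of the code ensures that two vertices have different windows, and the independence of its coordinates ensures that these differences are not hidden by the other windows. The first construction uses Reed--Solomon codes~\cite{RS60}.

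\begin{lemma}\label{lem:rs}
For every large $n$, there is an explicit graph on $n$ vertices with linearity at most $2L$ and contiguity at least $(4/27-o(1))\,n$.
\end{lemma}

\begin{proof}
Let $k=\lfloor 2L\rfloor$ and $\alpha=2\ln(3/2)<1$. Let $q$ be the least prime such that $q\geq k/\alpha$. Then $q\geq k$, and $k/q\to\alpha$ by the prime number theorem. Define $d$ by $q^{d+1}\leq n<q^{d+2}$. Since $\ln q\sim\ln\ln n$, we have $d\sim L\sim k/2$.

Let $V$ be the set of polynomials $\sum_{j=0}^{d+1}a_jX^j$ over $\F_q=\range{0,q-1}$ such that the integer $qa_{d+1}+a_d$ is less than $\lfloor n/q^d\rfloor$. As $\lfloor n/q^d\rfloor<q^2$, we have $(1-1/q)n\leq|V|\leq n$. Let $G$ be the window graph on $V$ with width $0$ and coordinates $c_i(f)=f(i-1)$, for $i\in\range{1,k}$. In other words, two polynomials are adjacent when they agree at one of $k$ fixed points. We have $lin(G)\leq k$.

Let $v$ be uniform in $V$. Its coefficients $a_0,\ldots,a_{d-1}$ are uniform and independent of each other and of $(a_d,a_{d+1})$. By interpolation, any $d$ of the values $c_i(v)$ are therefore independent and uniform. It follows that, for any sets $A_1,\ldots,A_k\subseteq\F_q$ of size at most $2$,
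\begin{equation}\label{eq:bonf}
\Big|\,\Prob\big(c_i(v)\notin A_i\text{ for all }i\big)-\prod_{i=1}^k\Big(1-\frac{|A_i|}q\Big)\Big|\leq\binom kd\Big(\frac2q\Big)^d\leq\frac{2^d}{d!}=o(1).
\end{equation}
Indeed, the product is the value that the probability would take under full independence. The two inclusion--exclusion expansions coincide up to order $d$, so by the Bonferroni inequalities both numbers lie between the same partial sums of orders $d-1$ and $d$.

Let $f,g\in V$ be distinct. Taking $A_i=\{c_i(f)\}$ in~\eqref{eq:bonf} gives
\[
\Prob(v\notin N[f])=e^{-\alpha}+o(1)=4/9+o(1),
\]
and likewise for $g$. Now take $A_i=\{c_i(f),c_i(g)\}$. As $f$ and $g$ agree at no more than $d+1$ points, $\sum_i|A_i|\geq 2k-d-1=(3/2+o(1))k$. Hence
\[
\Prob(v\notin N[f]\cup N[g])\leq e^{-3\alpha/2}+o(1)=8/27+o(1).
\]
Consequently $|N[f]\sd N[g]|\geq 2\,(4/9-8/27-o(1))\,|V|$, uniformly in $f$ and $g$. Lemma~\ref{lem:sep} gives $cont(G)\geq(4/27-o(1))n$, and we reach exactly $n$ vertices by Remark~\ref{rem:pad}.\qed
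\end{proof}

For smaller $k$ we use windows of positive width. What matters is then how much the coordinates of two vertices differ, and not only whether they differ. We find a suitable code by a random choice, in the manner of the Gilbert--Varshamov bound.

\begin{lemma}\label{lem:lee}
There is $n_0$ such that, for all $n\geq n_0$ and $2\leq k\leq\ln n$, some graph on $n$ vertices has linearity at most $k$ and contiguity at least $n\,\Phi(n,k)/4608$.
\end{lemma}

\begin{proof}
By Remark~\ref{rem:pad}, it suffices to find such a graph with at most $n$ vertices.

For $k=2$, let $p=\lfloor\sqrt n\rfloor$ and take the rook's graph, which is the window graph on $\range{1,p}^2$ with the two natural coordinates and width $0$. Two distinct closed neighbourhoods differ in $2p-2$ or $4p-6$ vertices. By Lemma~\ref{lem:sep}, the contiguity is at least $\sqrt n/2$ for large $n$, whereas $n\,\Phi(n,2)\leq 2\sqrt n$.

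Assume now that $k\geq 3$. Write $\eta=kn^{-1/k}$ and $\xi=\eta\ln k$, so that $\Phi=\Phi(n,k)=\ln(1+\xi)/\ln k$. Choose a prime $p$ with $\sqrt n/2\leq p\leq\sqrt n$, and set
\[
w=\Big\lfloor\frac p{12k}\Big\rfloor,\qquad\lambda=6\Big(\ln k+\frac1\eta\Big)=\frac{6(1+\xi)}\eta .
\]
Since $k\leq\ln n$ and $1/\eta\leq n^{1/3}$, we can choose $n_0$, independently of $k$, so that $w\geq p/(24k)$, $1\leq\lambda\leq w$ and $k^2/p\leq 1/2$. We identify $\F_p$ with $\range{0,p-1}$ and write $\|a\|=\min(a,p-a)$.

\medskip
\noindent\textbf{$1^{st}$ step: choice of the coordinates.}
We claim that there are linear forms $c_1,\ldots,c_k:\F_p^2\to\F_p$, any two of which are linearly independent, such that
\begin{equation}\label{eq:dist}
D(z):=\sum_{i=1}^k\min(\|c_i(z)\|,w)\geq\frac{kw\,\Phi}6\qquad\text{for all }z\neq 0.
\end{equation}
Choose the forms independently and uniformly. For fixed $z\neq0$, the values $c_i(z)$ are independent and uniform in $\F_p$. For a uniform $U\in\F_p$,
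\[
\Ex\,e^{-\frac\lambda w\min(\|U\|,w)}\leq e^{-\lambda}+\frac1p\Big(1+2\sum_{j\geq1}e^{-\lambda j/w}\Big)\leq e^{-\lambda}+\frac{3w}{\lambda p}\leq\frac1{k\lambda}.
\]
The second inequality uses $\sum_{j\geq 1}e^{-\lambda j/w}\leq w/\lambda$ and $\lambda\leq w$. The third uses $3w/p\leq1/(4k)$ and $e^{\lambda}=e^{\lambda/2}e^{\lambda/2}\geq k^3\lambda$.

Let $\delta=\ln(3+3\xi)/\lambda$. By Markov's inequality,
\[
\Prob\big(D(z)\leq\delta kw\big)\leq\Big(\frac{e^{\lambda\delta}}{k\lambda}\Big)^k=\Big(\frac\eta{2k}\Big)^k=\frac1{2^kn}.
\]
There are fewer than $n$ vectors $z\neq0$, so with probability at least $7/8$ all of them satisfy $D(z)>\delta kw$. Two given forms are linearly dependent with probability at most $2/p$, so some pair is dependent with probability at most $k^2/p\leq1/2$. Some choice of the forms thus avoids both failures. Finally, $\xi\geq\ln(1+\xi)$ implies
\[
\xi\ln(3+3\xi)\geq\xi+\xi\ln(1+\xi)\geq(1+\xi)\ln(1+\xi),
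\]
whence $\delta=\xi\ln(3+3\xi)/\big(6(1+\xi)\ln k\big)\geq\Phi/6$. This proves the claim.

\medskip
\noindent\textbf{$2^{nd}$ step: separation of the neighbourhoods.}
Let $G$ be the window graph on $\F_p^2$ with width $w$ and coordinates $c_1,\ldots,c_k$, seen as integers in $\range{0,p-1}$. Put $J(a)=\range{a-w,a+w}\cap\range{0,p-1}$. For all $a,a'\in\range{0,p-1}$,
\begin{equation}\label{eq:J}
|J(a)\sd J(a')|\geq\min(|a-a'|,w).
\end{equation}
To check this, let $a<a'$. If the two sets are disjoint, it is enough to note that each has more than $w$ elements. Otherwise $a'-a\leq2w$, and since $p>4w$ we have $a-w\geq0$ or $a'+w\leq p-1$. The symmetric difference contains $\range{a-w,a'-w-1}$ in the first case and $\range{a+w+1,a'+w}$ in the second.

Let $x\neq x'$ be two vertices, and write $J_i=J(c_i(x))$ and $J'_i=J(c_i(x'))$. For a uniform vertex $v$, let $\mathcal E_i$ be the event that $c_i(v)\in J_i\sd J'_i$ and $c_j(v)\notin J_j\cup J'_j$ for all $j\neq i$. These events are pairwise disjoint, and each of them implies $v\in N[x]\sd N[x']$. The values $c_i(v)$ are uniform and pairwise independent, and $2k(2w+1)\leq6kw\leq p/2$. Therefore
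\[
\Prob(\mathcal E_i)\geq\frac{|J_i\sd J'_i|}p\Big(1-\frac{2k(2w+1)}p\Big)\geq\frac{\min(\|c_i(x-x')\|,w)}{2p},
\]
where we used~\eqref{eq:J} and $|c_i(x)-c_i(x')|\geq\|c_i(x-x')\|$. Summing over $i$ and applying~\eqref{eq:dist},
\[
|N[x]\sd N[x']|\geq\frac p2\,D(x-x')\geq\frac{pkw\,\Phi}{12}\geq\frac{p^2\Phi}{288}.
\]
By Lemma~\ref{lem:sep}, $cont(G)\geq p^2\Phi/1152\geq n\Phi/4608$.\qed
\end{proof}

\section{Linearity of an arbitrary graph}\label{sec:arb}

One order can encode any family of vertex-disjoint bicliques. To cover all edges, we borrow from~\cite{KPSS} the partition of the vertices into groups of logarithmic size, an idea going back to Lupanov, together with a balanced tournament on the groups. The additional difficulty is to distribute the bicliques among the orders so that those sharing an order are disjoint.

\begin{lemma}\label{lem:linupper}
Every graph on $n$ vertices has linearity at most $(1/2+o(1))\,n/\log n$.
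\end{lemma}

\begin{proof}
Let $n$ be large, and set
\[
\varepsilon=\frac1{\log n},\quad b=\lfloor\log n-5\log\log n\rfloor,\quad h=\Big\lfloor\frac{\lceil n/b\rceil}2\Big\rfloor,\quad K=\lceil(1+4\varepsilon)h\rceil .
\]
Partition the vertices into $\lceil n/b\rceil$ groups of size at most $b$. Choose a tournament on the groups with all out-degrees at most $h$. A vertex $y$ is \emph{in charge of} the groups to which its own group points.

Independently for each group $X$ and each $t\in\range{1,K}$, declare $X$ \emph{active} at time $t$ with probability $\varepsilon$. If it is active, draw a uniform subset $S(X,t)\subseteq X$.

\medskip
\noindent\textbf{Assigning times to groups.}
Fix a vertex $y$, and let $T_y$ be the set of times at which its group is not active. By the Chernoff bound, with probability at least $1-e^{-\varepsilon K/3}=1-o(1/n)$ we have $|T_y|\geq(1-2\varepsilon)K\geq(1+\varepsilon)h$. Condition on such a set $T_y$.

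Join a group $X$ of which $y$ is in charge to a time $t\in T_y$ if $X$ is active at time $t$ and $S(X,t)=N(y)\cap X$. The edges of this bipartite graph appear independently, each with probability at least $\pi=\varepsilon2^{-b}\geq(\log n)^4/n$. If no matching covers all the groups, then by Hall's theorem there are, for some $j\in\range{1,h}$, a set of $j$ groups and a set of $j-1$ times containing all their neighbours. There are at most $n^{2j}$ choices for these two sets, and each choice forbids at least $j\varepsilon h$ edges. As $h\geq n/(3\log n)$, we have $\pi\varepsilon h\geq(\log n)^2/3$. The probability that there is no such matching is thus at most
\[
\sum_{j\geq1}\big(n^2e^{-\pi\varepsilon h}\big)^j=o(1/n).
\]
We can therefore fix an outcome in which every vertex $y$ has such a matching, and we fix one matching for each $y$.

\medskip
\noindent\textbf{Building the orders.}
For a group $X$ active at time $t$, let $Y(X,t)$ be the set of vertices whose matching pairs $X$ with $t$. Every vertex of $Y(X,t)$ is adjacent to every vertex of $S(X,t)$. For fixed $t$, all the sets $S(X,t)$ and $Y(X,t)$ are pairwise disjoint. Indeed, the former lie in distinct active groups, the latter avoid the active groups, and each vertex pairs at most one group with $t$.

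Let $\sigma_t$ be an order in which all these sets are intervals. In $\sigma_t$, we assign $S(X,t)$ to the vertices of $Y(X,t)$, and $Y(X,t)$ to the vertices of $S(X,t)$. The other vertices receive the empty interval.

Consider an edge between two different groups. One of its ends, say $y$, is in charge of the group $X$ of the other end $x$, and pairs $X$ with some time $t$. Then $x\in S(X,t)$ and $y\in Y(X,t)$, so the edge is encoded in $\sigma_t$ for both of its ends. With $b$ more orders, each vertex covers by singletons the part of its closed neighbourhood lying in its own group. The total number of orders is $K+b=(1/2+o(1))\,n/\log n$.\qed
\end{proof}

A lower bound of the same order follows from the counting argument in~\cite{CLPP}. We obtain a better constant by using the fact that every edge is described by both of its ends.

\begin{lemma}\label{lem:linlower}
For every $\varepsilon>0$, the proportion of graphs on $\range{1,n}$ with linearity at most $(1/3-\varepsilon)\,n/\log n$ tends to $0$.
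\end{lemma}

\begin{proof}
Call a graph \emph{tame} if, for every order and every choice of intervals $I(x)\subseteq N[x]$ of this order, $\sum_x|I(x)|\leq8n\log n$. There are at most $n!\,n^{2n}\leq2^{3n\log n}$ ways to choose an order and $n$ intervals. If their total size exceeds $8n\log n$, the inclusions $I(x)\subseteq N[x]$ force at least $(8n\log n-n)/2\geq\frac72n\log n$ given pairs to be edges. So almost all graphs are tame.

Let $k=\lfloor(1/3-\varepsilon)n/\log n\rfloor$ and fix orders $\sigma_1,\ldots,\sigma_k$. Let $\mathcal F$ be the set of tame graphs having a $k$-line-model on these orders, and suppose that it is not empty. For each graph of $\mathcal F$, choose one such model with non-empty intervals. Let $G$ be uniform in $\mathcal F$, and put $\mu_{i,x}=\Ex|I_i(x)|$. An interval is determined by its first vertex and its size, so $H(I_i(x))\leq\log n+\log(e\mu_{i,x})$. By tameness, $\sum_x\mu_{i,x}\leq8n\log n$ for each $i$. Shearer's lemma, applied to the indicators of the edges, and the concavity of the logarithm give
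\[
2\log|\mathcal F|\leq\sum_xH(N[x])\leq\sum_{i,x}H(I_i(x))\leq kn\big(\log n+\log(8e\log n)\big).
\]
There are at most $2^{kn\log n}$ choices for the orders. The number of tame graphs of linearity at most $k$ is thus at most
\[
2^{(3/2+o(1))kn\log n}\leq2^{(1/2-3\varepsilon/2+o(1))n^2}=o\big(2^{\binom n2}\big),
\]
as required.\qed
\end{proof}

\section{Main results}\label{sec:main}

We begin with the trade-off between the two parameters. Let $M(n,k)$ be the maximum contiguity of a graph with $n$ vertices and linearity at most $k$.

\begin{theorem}\label{th:trade}
There are absolute constants $c,C>0$ such that, for all $2\leq k\leq n$,
\[
c\,n\,\Phi(n,k)\leq M(n,k)\leq C\,n\,\Phi(n,k).
\]
\end{theorem}

\begin{proof}
By adjusting the constants, we may assume that $n$ is large. Write $\xi=kn^{-1/k}\ln k$ and $\Phi=\ln(1+\xi)/\ln k$.

For $k\leq\ln n$, the lower bound is Lemma~\ref{lem:lee}. For $k>\ln n$, we have $k\geq2L$, so $M(n,k)\geq n/7$ by Lemma~\ref{lem:rs}. This suffices, because $1+\xi\leq k^2$ implies $\Phi\leq2$.

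We turn to the upper bound. If $\xi\leq2$, then $\xi\leq2\ln(1+\xi)$, and Lemma~\ref{lem:strip} gives $M(n,k)\leq9n\xi/\ln k\leq18n\Phi$. If $\Phi\geq1/4$, then $M(n,k)\leq n\leq4n\Phi$.

There remains the case where $\xi>2$ and $\Phi<1/4$. Here $\Phi>1/\ln k$, so $\ln k>4$. Moreover $\xi<k^{1/4}$, so $n^{1/k}=(k\ln k)/\xi\geq\sqrt k$. Set
\[
j=\lceil2k\Phi\rceil,\qquad r=k-j-1\geq 0,\qquad m=\lfloor n^{1/(r+1)}\rfloor .
\]
From $1/(k-j)\geq(1+j/k)/k$ we get
\[
n^{1/(r+1)}\geq n^{1/k}\big(n^{1/k}\big)^{2\Phi}\geq n^{1/k}k^{\Phi}=n^{1/k}(1+\xi)\geq k\ln k,
\]
and so $m\geq(k\ln k)/2$. We now bound the terms in Lemma~\ref{lem:partial}. First,
\[
\gamma(1-r/k)\leq(j+1)/k\leq2\Phi+2/k\leq4\Phi.
\]
Next, since $m^{r+1}\leq n$,
\[
km^r+2k\lceil n/m\rceil\leq5kn/m\leq10n/\ln k\leq10n\Phi .
\]
Finally, $\sqrt{n\ln n}\leq n/\ln n\leq n/\ln k\leq n\Phi$. Hence $M(n,k)\leq15n\Phi$.\qed
\end{proof}

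The formula exhibits a threshold at $k=L$. For $2\leq k\leq L$ we have $\xi\leq1$, so $M(n,k)=\Theta(k\,n^{1-1/k})$, which is $O(n/\ln\ln n)$. For any fixed $\varepsilon>0$ and $k=\lceil(1+\varepsilon)L\rceil$, we have $\xi\geq k^{\varepsilon/(1+\varepsilon)-o(1)}$, so $M(n,k)=\Theta(n)$, and this remains true for all larger $k$. The largest ratio between the two parameters occurs within a constant factor of this threshold, as the proof of our main result shows.

\begin{theorem}\label{th:gap}
The maximum $R(n)$ of $cont(G)/lin(G)$ over all graphs $G$ on $n$ vertices satisfies
\[
\Big(\frac2{27}-o(1)\Big)\frac{n\ln\ln n}{\ln n}\leq R(n)\leq\Big(\frac{5\sqrt5-11}2+o(1)\Big)\frac{n\ln\ln n}{\ln n}.
\]
The two constants are $0.0740\ldots$ and $0.0901\ldots$
\end{theorem}

\begin{proof}
The graphs of Lemma~\ref{lem:rs} give the lower bound. For the upper bound, let $G$ have $n$ vertices and let $k=lin(G)$.

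If $k\leq L$, Lemma~\ref{lem:strip} gives $cont(G)/k\leq9n^{1-1/L}=9n/\ln n=o(n/L)$. If $k\geq6L$, then $cont(G)/k\leq\lceil n/2\rceil/(6L)=(1/12+o(1))\,n/L$, and $1/12<0.09$.

Suppose that $L<k<6L$. Apply Lemma~\ref{lem:partial} with $m=\lceil\ln n\rceil$ and $r=\lfloor\ln n/\ln m\rfloor-2$. We have $r\sim L$, $r<k$ and $m^r\leq n/m^2$. Since $k/m\to 0$, the last three terms of the lemma are $o(n)$, uniformly in $k$. Put $s=\sqrt{1-r/k}$, so that $1/k=(1-s^2)/r$. Then
\[
\frac{cont(G)}k\leq\frac{(1-s^2)s^2}{(1+s)^2}\cdot\frac nr+o\Big(\frac nL\Big)=\Big(\frac{s^2(1-s)}{1+s}+o(1)\Big)\frac nL .
\]
The function $s^2(1-s)/(1+s)$ vanishes at $0$ and $1$, and its only critical point in between is given by $s^2+s=1$. Its value there is $s^5=(5\sqrt5-11)/2$.\qed
\end{proof}

Lastly, Lemmas~\ref{lem:linupper} and~\ref{lem:linlower} together give the worst case of linearity.

\begin{theorem}\label{th:worst}
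The maximum linearity of a graph on $n$ vertices is at least $(1/3-o(1))\,n/\log n$ and at most $(1/2+o(1))\,n/\log n$.
\end{theorem}

For comparison, the worst-case contiguity is $(1/4+o(1))\,n$, a fact for which we claim no novelty. The upper bound is that of~\cite{GP99}. The lower bound follows from Lemma~\ref{lem:sep}, since by the Chernoff bound any two neighbourhoods of a typical random graph differ in $(1/2-o(1))n$ vertices. The worst cases of the two parameters thus differ by a factor $\Theta(\log n)$.

\section{Perspectives}

Using several orders can reduce the size of an interval encoding from $\Theta(n^2)$ integers to $O(n\log n/\log\log n)$, and no graph allows a saving of larger order. Our bounds give the orders of magnitude, but they do not determine the leading constants.

\begin{openq}
Does $R(n)\ln n/(n\ln\ln n)$ converge, and if so, to what limit?
\end{openq}

The two constants of Theorem~\ref{th:gap} correspond to different situations. The estimate in Lemma~\ref{lem:partial} is tightest when the intervals of a vertex are almost disjoint, whereas in Lemma~\ref{lem:rs} they overlap like independent sets. We do not know whether almost disjoint intervals are compatible with neighbourhoods that are far enough apart.

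\begin{openq}
Is the worst-case linearity asymptotic to $n/(2\log n)$?
\end{openq}

The proof of Lemma~\ref{lem:linlower} uses the symmetry of adjacency only for the information carried by the intervals. A positive answer by the same method would require a similar gain on the information carried by the orders.

\end{document}
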